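# Disorder-resistance in cellular automata via time reversal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gravner and Holroyd proved that certain three-state cellular automata built on the additive *1 Or 3* rule resist disorder: a long random seed is, with high probability, a replicator, whose space–time picture is periodic away from a fractal set. We give a short, self-contained proof of the full theorem. The main step is to generate the additive dynamics backward in time. The paths that could carry disorder then reduce to lineages that branch with mean exactly one and sometimes coalesce, and so die out exponentially fast.

*AMS subject classifications:* 60K35, 37B15.
*Keywords:* additivity, cellular automaton, ether, percolation, replicator, time reversal.

## 1. Introduction

A single cellular automaton (CA) can draw a nested pattern from one finite initial configuration and an apparently random one from another [4, 8]. It is then natural to ask which outcome is typical. Gravner and Holroyd [5] found a class of rules for which order provably prevails, even though some exceptional initial configurations look chaotic. The purpose of this article is to give a simpler proof of their theorem. We use their terminology throughout.

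The automata have configurations $\xi_t\in\{0,1,2\}^{\mathbb Z}$, $t\ge0$, updated by a local rule
$$\xi_{t+1}(x)=f\bigl(\xi_t(x-2),\dots,\xi_t(x+2)\bigr).$$
We also write $\xi(x,t)$ for $\xi_t(x)$. *Row* $t$ is the set $\mathbb Z\times\{t\}$, and time runs downward. The binary *1 Or 3* CA is given by $\lambda_{t+1}=T\lambda_t$, where
$$Tv(x)=v(x-1)+v(x)+v(x+1) \bmod 2 .$$
The *first level* of $\xi$ is $\lambda=\mathbf 1[\xi=1]$. The rule $f$ is a *web CA* if $f(0,0,0,0,0)=0$ and the first level of every evolution obeys *1 Or 3*. The theorem concerns web CA that are *diagonal-compliant* or *wide-compliant*. These conditions, defined in Section 2, limit the routes by which the difference between 0 and 2 can travel.

Let $\lambda^\bullet$ be the *1 Or 3* evolution from a lone 1 at the origin, and let $\Lambda$ be the set of points where it equals 1. Write $\Lambda(r)$ for the set of points of $\mathbb Z^2$ within $\ell^1$-distance $r$ of $\Lambda$. An *ether* is a doubly periodic element of $\{0,2\}^{\mathbb Z^2}$. An evolution $\xi$ is a *replicator* of *thickness* $r$ and ether $\eta$ if, on each bounded component of $\mathbb Z^2\setminus\Lambda(r)$, it coincides with a translate of $\eta$. A *uniformly random binary seed* on $[0,L]$ has independent fair bits on $[0,L]$ and 0s elsewhere.

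**Theorem 1.1 (Replication from random seeds [5]).** *Fix a diagonal-compliant or wide-compliant web CA, and let $\xi_0$ be a uniformly random binary seed on $[0,L]$. There are a number $R_L\in[0,\infty]$ and an ether $\eta_L$, both determined by the seed, such that the following hold.*

(i) *The sequence $(R_L)$ is tight, that is, $\lim_{r\to\infty}\limsup_{L\to\infty}\mathbf P(R_L>r)=0$. In particular, $\mathbf P(R_L=\infty)\to0$.*

(ii) *If $R_L<\infty$, then $\xi$ is a replicator of thickness $R_L+L$ and ether $\eta_L$.*

(iii) *Statement (ii) remains true, with $R_L$ and $\eta_L$ unchanged, after any set of 0s in $\xi_0$ is replaced by 2s.*

We now outline the proof. A *path* is a sequence of points in consecutive rows that moves sideways by at most 1 at each step. It is *diagonal* if it moves sideways at every step. Given $\lambda$, a point is *empty* if its state is 0, and a path is empty if all its points are. An empty path is *wide* if it never passes between two 1s, meaning that it has no step $(x,t)\to(y,t+1)$ with $\lambda(y,t)=\lambda(x,t+1)=1$.

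Let $N$ be a power of 2. Above every sufficiently large hole of $\Lambda$, the evolution of the seed displays one and the same periodic configuration, called its *link*. The link lies in
$$K_N=\{v\in\{0,1\}^{\mathbb Z}: T^Nv=0\},$$
and for a long random seed it is uniform on this finite set. If no path of the relevant type crosses the $N$ rows in which the link dies, then the link alone determines what fills the hole. The probabilistic content of Theorem 1.1 is therefore the following estimate.

**Theorem 1.2 (Subcriticality).** *Let $N\ge2$ be a power of 2, and start 1 Or 3 from a uniformly random element of $K_N$. Then*
$$\mathbf P(\text{there is an empty diagonal path from row }0\text{ to row }N)\le 3N\,(15/16)^{N/2}.$$
*The same bound holds for wide paths.*

To prove it, we start from $\lambda_N=0$ and build the rows in reverse order. Each row is uniform among the four predecessors of the row below it. The three states above any empty point are then equally likely to be $000$, $101$, $011$ or $110$, whatever the later rows are. Both types of path can be counted from this fact.

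Some comments on earlier work are in order. Ethers were observed in the boundary dynamics of two-dimensional growth rules by Gravner and Griffeath [3], and the notion of replicator used here comes from Gravner, Gliner and Pelfrey [2]. To our knowledge, [5] contains the only previous proof of Theorem 1.1. It first proves subcriticality for a random configuration on all of $\mathbb Z$, by a leftmost-path argument for diagonal paths and by an exploration process for wide paths. Each argument needs its own "dual assignment" to certify independence. The estimates are then transferred to periodic strips, which are located through a recursive description of $\lambda^\bullet$ and a classification of its holes. Here a single backward count replaces both percolation arguments, the dual assignments and the transfer. A choice of a last row (Lemma 3.2) replaces the description of the holes.

The plan of using a link that blocks paths is due to [5], as are several ingredients that we reprove. Lemma 2.2 combines Lemmas 2.1 and 2.3 of that paper, and is in the spirit of disagreement percolation [1]. Lemma 3.2 is a variant of its Proposition 3.6. The behavior of intervals of 0s used in Lemma 4.1 appears in its Section 5.2. The range of the link map is identified in its Section 9, where it serves a computer enumeration. The algebra of additive rules and the count of their predecessors are classical [6, 7]. None of these results is assumed below.

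Section 2 contains definitions and preliminaries, and Section 3 treats $\lambda^\bullet$. We prove Theorem 1.2 in Section 4, find the law of the link in Section 5, and deduce Theorem 1.1 in Section 6.

## 2. Definitions and preliminary results

### 2.1. Basic conventions

Intervals consist of integers, and first-level states are added modulo 2. The letters $M$ and $N$ denote powers of 2 that are at least 2.

The map $T$ is linear and commutes with translations. So if $\lambda_0$ vanishes outside $[0,L]$, then
$$\lambda_t(x)=\sum_{j=0}^L\lambda_0(j)\,\lambda^\bullet_t(x-j). \tag{2.1}$$
Write $T=S^{-1}+I+S$, where $S$ is the shift. Cross terms cancel when we square modulo 2, so
$$T^Nv(x)=v(x-N)+v(x)+v(x+N). \tag{2.2}$$
Adding the instances of (2.2) at $x$ and $x+N$ shows that every $v\in K_N$ has period $3N$.

**Lemma 2.1 (Predecessors).** *For each $v\in\{0,1\}^{\mathbb Z}$, the equation $Tv'=v$ has exactly four solutions, and they take four different pairs of values at any two adjacent sites. Consequently $|K_N|=4^N$.*

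*Proof.* Prescribe $v'$ at two adjacent sites. The equations $v'(x-1)+v'(x)+v'(x+1)=v(x)$ then determine the other values one at a time, in both directions. ∎

### 2.2. Compliance

Let $(a_{-2},\dots,a_2)$ be the arguments of the rule $f$ of a web CA. A *flip* at position $i$ changes $a_i$ from 0 to 2 or from 2 to 0.

- The rule is *diagonal-compliant* if flips at positions $0$ and $\pm2$ never change the value of $f$.
- The rule is *wide-compliant* if flips at $\pm2$ never change the value of $f$, and neither does a flip at $i\in\{-1,1\}$ when $a_0=1$ and an odd number of $a_0,a_i,a_{2i}$ equal 1.

When $f$ is used to compute $\xi(y,t+1)$, the last condition on the arguments says that $\lambda(y,t)=\lambda(y+i,t+1)=1$.

From now on we fix one of the two cases. An *admissible* path is an empty diagonal path in the first case, and a wide path in the second.

**Lemma 2.2 (Disagreement).** *Let $\xi$ and $\zeta$ be two evolutions of the CA whose first levels agree at time 0 on $[x-t-1,x+t+1]$. If $\xi(x,t)\ne\zeta(x,t)$, then the first level of $\zeta$ has an admissible path from row 0 to $(x,t)$.*

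*Proof.* The first levels obey *1 Or 3*, so they agree at all $(y,s)$ with $0\le s\le t$ and $|y-x|\le t-s+1$. Any such point at which $\xi\neq\zeta$ is empty.

Suppose that $\xi(y,s+1)\ne\zeta(y,s+1)$, where $0\le s<t$ and $|y-x|\le t-s-1$. The two lists of five arguments that produce these values differ only by flips. Perform the flips one at a time. One of them, say at site $y'$, changes the value of $f$, and $\xi(y',s)\neq\zeta(y',s)$. Flips preserve the first level, so compliance shows that $(y',s)\to(y,s+1)$ is an admissible step. In particular $|y'-x|\le t-s$. Starting at $(x,t)$ and repeating, we reach row 0. ∎

## 3. Additive dynamics from a single occupied site

By induction, $\Lambda$ lies in the cone $\{(y,s):|y|\le s\}$ and contains its boundary points $(\pm s,s)$.

**Lemma 3.1 (Bounded components).** *If $(x,t)$ lies in a bounded component of $\mathbb Z^2\setminus\Lambda(r)$, then $|x|\le t$.*

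*Proof.* Suppose that $t<|x|$. Since $(x,|x|)\in\Lambda$, we have $|x|-t>r$. For $t'\le t$ and $(y,s)\in\Lambda$,
$$|x-y|+|t'-s|\ge |x|-|y|+s-t'\ge|x|-t>r .$$
Thus the whole vertical ray above $(x,t)$ avoids $\Lambda(r)$, and the component is unbounded. ∎

Let $e_N$ be the indicator of $N\mathbb Z\setminus3N\mathbb Z$. Along $N\mathbb Z$ it reads $\cdots011011\cdots$, so $e_N\in K_N$ by (2.2). The next lemma finds this pattern above every point of the cone that is far from $\Lambda$.

**Lemma 3.2 (Periodic interval above a point).** *Let $w\ge0$ be an integer, and suppose that $|x|\le t$ and $(x,t)\notin\Lambda(w+2N)$. Then there is a time $s$ with $0\le s<t-w$ such that $\lambda^\bullet_s$ agrees with a translate of $e_N$ on*
$$I_s=\{y:|y-x|\le w+t-s\}.$$

*Proof.* Let $s$ be the largest multiple of $N$ in $[0,t]$ for which $\lambda_s^\bullet$ has a 1 in $I_s$. It exists because $0\in I_0$. This 1 is within distance $w+2(t-s)$ of $(x,t)$, so $t-s>N$. By maximality, $\lambda^\bullet_{s+N}$ vanishes on $I_{s+N}$.

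Now apply (2.2). Since $N$ divides $s$, it shows that $\lambda_s^\bullet$ vanishes off $N\mathbb Z$. It also gives
$$\lambda^\bullet_s(y-N)+\lambda^\bullet_s(y)+\lambda^\bullet_s(y+N)=0\qquad\text{whenever }y\pm N\in I_s .$$
So along $I_s\cap N\mathbb Z$ we read a nonzero word in which any three consecutive letters have even sum. Such a word is determined by its first two letters, and is a subword of $\cdots011011\cdots$. This is the required agreement.

Finally, $[x-N,x+N]\subseteq I_s$ contains two consecutive multiples of $N$, and $\lambda^\bullet_s$ equals 1 at one of them at least. Hence $N+t-s>w+2N$, which gives $s<t-w$. ∎

## 4. Subcritical percolation

Let $(y,t+1)$ be an empty point of a *1 Or 3* evolution. The *word above* it is $\lambda_t(y-1)\lambda_t(y)\lambda_t(y+1)$, which has even sum. Its *parents* are the points of row $t$ at the following sites.

| word above $(y,t+1)$ | $000$ | $101$ | $011$ | $110$ |
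|---|---|---|---|---|
| diagonal case | $y-1,\ y+1$ | none | $y-1$ | $y+1$ |
| wide case | $y-1,\ y,\ y+1$ | $y$ | none | none |

Parents are always empty, and each line of the table lists four parents in total. A *lineage* is a path in which each point is a parent of the next.

**Lemma 4.1 (Lineages).** *If there is an admissible path from row 0 to row $N$, then there is a lineage from row 0 to row $N$.*

*Proof.* In the diagonal case the two notions coincide. For the wide case, call a maximal interval of empty points in a row a *run*. Suppose that a wide step leads from a run $I$ in row $t$ to a run $J$ in row $t+1$. It suffices to show that every point of $I$ is a parent of some point of $J$, since we can then build a lineage through the runs visited by the wide path.

If $I$ is a single point $(x,t)$, then the word above $(x,t+1)$ is $101$. So $(x,t+1)$ is empty and has parent $(x,t)$. The step ends at or next to $(x,t+1)$, so this point belongs to $J$.

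If $I$ has at least two points, then the state directly below an endpoint of $I$ is 1, and the state below an interior point is 0. A step from an endpoint away from $I$ would pass between two 1s. So $J$ is the set of points below the interior of $I$, which is therefore nonempty. These points all have $000$ above them, and their parents cover $I$. ∎

*Proof of Theorem 1.2.* By Lemma 2.1, the elements of $K_N$ correspond bijectively to the ways of starting from $\lambda_N=0$ and choosing a predecessor $N$ times. Hence, for $0\le t<N$, given $\lambda_{t+1},\dots,\lambda_N$, the row $\lambda_t$ is uniform among the four predecessors of $\lambda_{t+1}$. By the same lemma, the word above any empty point of row $t+1$ is then uniform among the four words in the table. So that point has, on average, exactly one parent.

Now let $0\le t\le N-2$, condition on $\lambda_{t+2},\dots,\lambda_N$, and let $(y,t+2)$ be empty. Using the last observation twice, the mean number of two-step lineages ending at $(y,t+2)$ is 1. With probability $\frac14\cdot\frac14$, the words above $(y,t+2)$ and $(y,t+1)$ are both $000$. In that event $\lambda_t$ vanishes on $[y-2,y+2]$, so two of these lineages start at the same point:
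$$(y,t)\to(y\pm1,t+1)\to(y,t+2).$$
The mean number of distinct grandparents of $(y,t+2)$ is therefore at most $15/16$.

Fix a point $z$ in row $N$. Let $Z_t$ be the number of points in row $t$ from which a lineage leads to $z$, with $Z_N=1$. This set of points is determined by $\lambda_t,\dots,\lambda_N$. Each point counted by $Z_t$ is a grandparent of a point counted by $Z_{t+2}$, so $\mathbf E Z_t\le\frac{15}{16}\mathbf EZ_{t+2}$. Thus
$$\mathbf P(Z_0\ge1)\le(15/16)^{N/2}.$$
All rows have period $3N$, so only $3N$ choices of $z$ need be considered. A union bound and Lemma 4.1 complete the proof. ∎

## 5. Additive dynamics from random seeds

The *level-$N$ link* of a binary seed $\lambda_0$ on $[0,L]$ is
$$u_N(x)=\sum_{j=0}^L\lambda_0(j)\,e_N(x-j). \tag{5.1}$$
It is a sum of translates of $e_N$, so it belongs to $K_N$.

**Lemma 5.1 (Random links).** *If $\lambda_0$ is a uniformly random binary seed on $[0,L]$ and $L\ge2N-1$, then $u_N$ is uniform on $K_N$.*

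*Proof.* For $0\le j<N$, the terms of (5.1) with index below $2N$ contribute $\lambda_0(j+N)$ to $u_N(j)$, and $\lambda_0(j)$ to $u_N(j+N)$. So for any fixed values of $\lambda_0$ on $[2N,L]$, the $4^N$ choices on $[0,2N-1]$ give distinct links. By Lemma 2.1, these exhaust $K_N$. ∎

Call $u\in K_N$ a *blocker* if the *1 Or 3* evolution from $u$ has no admissible path from row 0 to row $N$. Lemma 5.1 and Theorem 1.2 give
$$\mathbf P(u_N\text{ is not a blocker})\le3N(15/16)^{N/2}\qquad\text{for }L\ge2N-1. \tag{5.2}$$

## 6. Replication and ethers in web cellular automata

*Proof of Theorem 1.1.* Denote the binary seed by $\lambda_0$. If none of its links is a blocker, set $R_L=\infty$ and $\eta_L\equiv0$. Otherwise, let $N$ be the smallest level at which $u_N$ is a blocker, and let $\zeta$ be the evolution of the web CA from $\zeta_0=u_N$.

The rows of $\zeta$ have period $3N$ and contain no 1s from time $N$ on. So the orbit $\zeta_{3N},\zeta_{6N},\zeta_{9N},\dots$ lies in a set of size $8^N$. It repeats from some index $i\ge1$ with some period $q$, where $i+q-1\le8^N$. Taking the multiple of $q$ in $[i,i+q-1]$, we obtain a multiple $p$ of $3N$ with
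$$\zeta_{2p}=\zeta_p,\qquad 3N\le p\le3N8^N.$$
Choose the least such $p$. Let $\eta_L$ be the ether that has period $p$ in both coordinates and equals $\zeta$ at all times $t\ge p$. Set $R_L=3p$.

If $u_M$ is a blocker, then $N\le M$ and so $R_L\le9M8^M$. Hence (5.2) yields
$$\mathbf P(R_L>9M8^M)\le3M(15/16)^{M/2}\qquad\text{for }L\ge2M-1,$$
which proves (i).

For (ii) and (iii), assume that $R_L<\infty$, and let $\xi$ be any evolution whose first level $\lambda$ starts from $\lambda_0$. Let $C$ be a bounded component of $\mathbb Z^2\setminus\Lambda(L+3p)$. We claim that for every $z=(x,t)\in C$, the evolution $\xi$ agrees with a translate of $\eta_L$ on the square
$$Q_z=[x,x+p]\times[t-p,t].$$

By Lemma 3.1 we have $|x|\le t$. Since $2N\le p$, Lemma 3.2 applies with $w=L+2p$. It provides a time $s$ with $0\le s<t-2p$, and an integer $a$, such that $\lambda^\bullet_s(y)=e_N(y-a)$ whenever $|y-x|\le L+2p+t-s$. Comparing (2.1) with (5.1), we get
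$$\lambda_s(y)=u_N(y-a)\qquad\text{whenever }|y-x|\le2p+t-s. \tag{6.1}$$

Let $(x',t')\in Q_z$. Then $t'-s\ge p\ge N$, and (6.1) covers all $y$ with $|y-x'|\le t'-s+1$. We may therefore apply Lemma 2.2 to the evolutions $\xi(\,\cdot+a,\,\cdot+s)$ and $\zeta$ at the point $(x'-a,t'-s)$. As $u_N$ is a blocker, no admissible path from row 0 reaches this point in the first level of $\zeta$. Hence
$$\xi(x',t')=\zeta(x'-a,t'-s)=\eta_L(x'-a,t'-s),$$
and the claim follows.

If $z,z'\in C$ are neighbors, even diagonally, then $Q_z\cap Q_{z'}$ contains a $p\times p$ block of points. Two translates of $\eta_L$ that agree on such a block are equal. So one translate serves for all $z\in C$, and since $z\in Q_z$, it agrees with $\xi$ on $C$. Thus $\xi$ is a replicator of thickness $L+R_L$ and ether $\eta_L$. ∎

We remark that this choice of $R_L$ and $\eta_L$ also has the two further properties in [5, Theorem 1.2]. First, if $f$ never produces a 2 from binary arguments, then $\zeta$ contains no 2s, so $\eta_L\equiv0$. Second, (2.2) gives $T^Me_{2M}=e_M$, so a link determines all links of lower level. Therefore, if one seed yields the ether $\eta$ with smallest blocking level $N$, so does every seed with the same level-$N$ link. Lemma 5.1 then gives
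$$\mathbf P(R_L<\infty\text{ and }\eta_L=\eta)\ge4^{-N}\qquad\text{for }L\ge2N-1.$$

## Open problems

(i) Gravner and Holroyd conjecture that a further class of paths, the 4-free paths, is subcritical [5, Conjecture 5.3]. This would extend Theorem 1.1 to their *Extended 1 Or 3* rule. Can it be proved by a weighted version of the count in Section 4?

(ii) The constant $15/16$ was chosen for convenience. What is the true rate of decay in Theorem 1.2 for each type of path?

## References

[1] J. van den Berg and C. Maes (1994). Disagreement percolation in the study of Markov fields. *Ann. Probab.* **22** 749–763.

[2] J. Gravner, G. Gliner and M. Pelfrey (2011). Replication in one-dimensional cellular automata. *Phys. D* **240** 1460–1474.

[3] J. Gravner and D. Griffeath (2009). Asymptotic densities for Packard Box rules. *Nonlinearity* **22** 1817–1846.

[4] J. Gravner and D. Griffeath (2011). The one-dimensional Exactly 1 cellular automaton: replication, periodicity, and chaos from finite seeds. *J. Stat. Phys.* **142** 168–200.

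[5] J. Gravner and A. E. Holroyd (2015). Percolation and disorder-resistance in cellular automata. *Ann. Probab.* **43** 1731–1776. arXiv:1304.7301.

[6] G. A. Hedlund (1969). Endomorphisms and automorphisms of the shift dynamical system. *Math. Systems Theory* **3** 320–375.

[7] O. Martin, A. M. Odlyzko and S. Wolfram (1984). Algebraic properties of cellular automata. *Comm. Math. Phys.* **93** 219–258.

[8] S. Wolfram (1983). Statistical mechanics of cellular automata. *Rev. Modern Phys.* **55** 601–644.
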